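# A short proof of the smoothing theorem for ropes on complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangere, Gallego, Mukherjee and Raychaudhury gave numerical conditions under which a finite cover of a complete intersection in $\mathbb P^N$ deforms to an embedding, with a prescribed rope as the limit of the images. In this article we give a short proof of their theorem. The deformation is a curve in a Hilbert scheme, and one application of Nakayama's lemma both shows that its general member is an embedding and computes the limit. The same method proves their birationality theorem under a weaker hypothesis.

## 1. Introduction

In this article we consider a morphism $\varphi:X\to\mathbb P^N$ which is a cover $\pi$, of degree $n$, of a smooth complete intersection $Y$. The main theorem of Bangere, Gallego, Mukherjee and Raychaudhury [BGMR, Theorem 3.7] says when $\varphi$ deforms to an embedding, and smooths the corresponding ropes on $Y$. Their constructions of smooth subvarieties of small codimension and of non–complete intersections rest on it. Its companion [BGMR, Theorem 3.5] says when $\varphi$ deforms to a birational morphism. We prove both in full (see Theorems 3.7 and 3.6).

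The proof in [BGMR] first obtains a family by algebraizing a formal deformation ([BGG, Proposition 1.7]). It then applies the embedding criterion of Gallego, González and Purnaprajna [GGP1, Proposition 1.4, Theorems 1.5 and 2.2]. That criterion uses González's description of the image of a first order deformation [Go, Theorem 3.8] to place a rope inside the limit of the images. It concludes by comparing the Hilbert polynomials of the rope, the images and the sources. Birationality comes from a separate comparison of degrees [GGP2, Theorem 1.4]. We replace these steps by the following two.

**Division by the parameter.** Let $\Phi:\mathcal X\to\mathbb P^N_T$ deform $\varphi$ over a curve with parameter $\tau$, and let $\mathcal Q$ be the cokernel of $\mathcal O_{\mathbb P^N_T}\to\Phi_*\mathcal O_{\mathcal X}$. If $f$ vanishes on $Y$, then $f/\tau$ is regular on $\mathcal X$, and its class in $\mathcal Q$ is killed by $\tau$. If these classes generate $\mathcal Q$ modulo $\tau$, Nakayama's lemma gives $\tau\mathcal Q=0$. Both the embedding and the ideal of the limit can be read off from this equation.

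**Construction of the family.** The variety $X$ lies in a vector bundle over $\mathbb P^N$, and its normal bundle there has no first cohomology. We move $X$ inside this vector bundle and project to $\mathbb P^N$. The family is algebraic from the start, so no algebraization theorem is needed.

**Relation to earlier work.** The link between ropes and deformations of covers comes from Fong [Fo] and González [Go]. The homomorphism $\mu_\Phi$ below is an explicit form of the one in [Go, Proposition 3.7]. The statement of Lemma 3.3 (1) is the criterion of [GGP1]; our contribution is its proof.

Polishchuk and Rains [PR, Lemma 1.2.1] use the cokernel $\mathcal Q$, together with Hilbert polynomials, for hyperelliptic limits of canonical curves. The substitution $f=\tau z$ appears in Mori's degeneration of hypersurfaces to cyclic covers [Mo], and Catanese and Lee [CL] use it systematically for hypersurfaces. Deopurkar and Patel [DP] deform covers of curves by means of the Hilbert scheme of the total space of a vector bundle. For the existence of ropes we use the classical dimension count that goes back to Serre, where [BGMR] quotes a theorem of Bănică. The use of the Euler sequence to prove non–splitting is taken from [BGMR].

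**Organization.** Section 2 fixes the terminology and states the two textbook results of deformation theory that we use. Section 3 contains the proofs. In Section 4 we write down the family for simple cyclic covers.

## 2. Preliminaries

The ground field is $\mathbb C$, and $\Delta=\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$. Sheaves on a closed subscheme are identified with their direct images in the ambient scheme.

**Definition 2.1.** Let $Y\subset\mathbb P^N$ be a smooth subvariety with ideal sheaf $\mathcal I$, and let $\mathcal E$ be a vector bundle on $Y$. An *embedded rope on $Y$ with conormal bundle $\mathcal E$* is a closed subscheme $\widetilde Y\subset \mathbb P^N$ containing $Y$, in which the ideal of $Y$ has square zero and is isomorphic to $\mathcal E$. Equivalently, the ideal sheaf of $\widetilde Y$ is the kernel of a surjection $\mathcal I\to\mathcal E$. The rope is *split* if it admits a retraction onto $Y$.

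Let $\varphi:X\to\mathbb P^N$ be a finite morphism from a smooth irreducible variety. A *deformation* of $\varphi$ over a pointed scheme $(B,0)$ of finite type consists of a proper flat morphism $p:\mathcal X\to B$ and a $B$–morphism $\Phi:\mathcal X\to\mathbb P^N_B$, with $\mathcal X_0=X$ and $\Phi_0=\varphi$. We always shrink $B$ around $0$ so that $\Phi$ is finite and the fibers of $p$ are smooth and irreducible. The fibers are then projective.

**Remark 2.2.** Put
$$\mathcal Q=\operatorname{coker}\big(\mathcal O_{\mathbb P^N_B}\to\Phi_*\mathcal O_{\mathcal X}\big).$$
Since $\Phi$ is finite, $\mathcal Q$ is coherent and its formation commutes with base change. Therefore:

1. $\Phi_b$ is an embedding if and only if $\operatorname{Supp}\mathcal Q$ does not meet $\mathbb P^N_b$;
2. $\Phi_b$ is birational onto its image if and only if $\Phi(\mathcal X_b)\not\subset\operatorname{Supp}\mathcal Q$.

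Both conditions are open in $b$, the first because $\mathbb P^N_B\to B$ is closed and the second because $p$ is open.

**Theorem 2.3** (Grothendieck; see [Se, Sections 3.2 and 4.3]). *Let $X$ be a smooth projective subvariety, with ideal sheaf $\mathcal J$, of a smooth quasi–projective variety $W$. The tangent space at $[X]$ to the Hilbert scheme of $W$ is $H^0(\mathcal N_{X/W})=\operatorname{Hom}(\mathcal J,\mathcal O_X)$. A first order deformation $\widetilde X\subset W\times\Delta$ corresponds to the homomorphism $v$ defined by $F|_{\widetilde X}=\epsilon\, v(F)$. If $H^1(\mathcal N_{X/W})=0$, then the Hilbert scheme is smooth at $[X]$.*

The next result is needed only for the assertions that mention the semiuniversal deformation space.

**Theorem 2.4** (see [Se, Theorem 3.4.8]). *The morphism $\varphi$ has a formal semiuniversal deformation over a complete local noetherian $\mathbb C$–algebra $R$, unique up to isomorphism. In particular, the tangent space of $R$ is the space of first order deformations of $\varphi$, and the completion of any deformation over $(B,0)$ is induced by a local homomorphism $R\to\widehat{\mathcal O}_{B,0}$.*

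A deformation over $(B,0)$ is called *algebraic formally semiuniversal* if this homomorphism is an isomorphism.

## 3. Deforming finite covers of complete intersections

**Set-up 3.1.**

1. $Y\subset\mathbb P^N$ is a smooth complete intersection of dimension $m=N-r\geq2$, with ideal sheaf $\mathcal I$. It is cut out by forms $f_1,\dots,f_r$ of degrees $2\leq d_1\leq\dots\leq d_r$, with $r\geq 1$.
2. $X$ is a smooth irreducible variety, $\pi:X\to Y$ is finite of degree $n\geq2$, and $\varphi:X\to\mathbb P^N$ is the induced morphism. We write $\pi_*\mathcal O_X=\mathcal O_Y\oplus\mathcal E$, with $\mathcal E$ the trace zero module, and $\mathcal N_\pi=\operatorname{coker}(T_X\to\pi^*T_Y)$. We assume
$$\mathcal E=\bigoplus_{i=1}^{n-1}\mathcal O_Y(-k_i)\ \text{ with }\ k_1\leq\dots\leq k_{n-1},\qquad H^1(\mathcal N_\pi)=0.$$

This is [BGMR, Set-up 3.1], except that $m\geq3$ is required there.

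**Remark 3.2.** Let $L=\pi^*\mathcal O_Y(1)$. We use two standard properties of $Y$.

1. $\mathcal I/\mathcal I^2=\bigoplus_j\mathcal O_Y(-d_j)$. Hence a homomorphism $\mathcal I\to\mathcal E$ is an $(n-1)\times r$ matrix $(a_{ij})$ with $a_{ij}\in H^0(\mathcal O_Y(d_j-k_i))$.
2. $H^1(\mathcal O_Y(a))=0$ for all $a\in\mathbb Z$. Hence $H^1(\mathcal E)=0$ and, by the projection formula, $H^1(L^{a})=0$ for all $a$.

Let $\Phi$ be a deformation of $\varphi$ over a smooth irreducible curve $(T,0)$, shrunk so that the ideal of $0$ is generated by a function $\tau$. Put $\mathcal A=\Phi_*\mathcal O_{\mathcal X}$ and let $\mathcal B\subset\mathcal A$ be the image of $\mathcal O_{\mathbb P^N_T}$. Then $\mathcal B$ is the structure sheaf of the scheme–theoretic image $\operatorname{Im}\Phi$, and $\mathcal Q=\mathcal A/\mathcal B$. The sheaf $\mathcal A$ is torsion free over $T$, hence so is $\mathcal B$, and $\operatorname{Im}\Phi$ is flat over $T$. Moreover,
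$$\mathcal A/\tau\mathcal A=\pi_*\mathcal O_X,\qquad \mathcal Q/\tau\mathcal Q=\pi_*\mathcal O_X/\mathcal O_Y=\mathcal E.$$

We denote a local function on $\mathbb P^N$ and its image in $\mathcal B$ by the same letter. Such a function $f$ lies in $\tau\mathcal A$ exactly when $f\in\mathcal I$, and then $f/\tau\in\mathcal A$ is well defined. So we have a homomorphism
$$\mu_\Phi:\mathcal I\longrightarrow\mathcal E,\qquad f\longmapsto \text{the class of } f/\tau \text{ in }\mathcal Q/\tau\mathcal Q.$$
It depends only on the first order deformation obtained from $\Phi$ by setting $\tau=\epsilon$, and it is zero if that deformation is trivial.

**Lemma 3.3.** *After shrinking $T$ around $0$, the following hold.*

1. *If $\mu_\Phi$ is surjective, then $\Phi_t$ is an embedding for all $t\neq0$, and the ideal sheaf of $(\operatorname{Im}\Phi)_0$ is $\ker\mu_\Phi$.*
2. *If $\mu_\Phi(f)$ generates the field $\mathbb C(X)$ over $\mathbb C(Y)$ for some local section $f$ of $\mathcal I$, then $\Phi_t$ is birational onto its image for all $t\neq0$.*

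*Proof.* (1) The sections $f/\tau$, for $f\in\mathcal I$, generate $\mathcal Q/\tau\mathcal Q$. By Nakayama's lemma they generate $\mathcal Q$ at every point of $\mathbb P^N\times\{0\}$. Their classes in $\mathcal Q$ are killed by $\tau$, because $f\in\mathcal B$. So the support of $\tau\mathcal Q$ misses $\mathbb P^N\times\{0\}$. Removing its closed image from $T$, we get
$$\tau\mathcal Q=0,\qquad\text{that is,}\qquad \mathcal A/\mathcal B=\mathcal E.$$
By Remark 2.2 (1), $\Phi_t$ is an embedding for $t\neq0$.

A local function $f$ on $\mathbb P^N$ vanishes on $(\operatorname{Im}\Phi)_0$ if and only if $f\in\tau\mathcal B$. This means that $f\in\mathcal I$ and $f/\tau\in\mathcal B$. Since $\mathcal A/\mathcal B=\mathcal E$, the last condition is $\mu_\Phi(f)=0$.

(2) Let $g=f/\tau$, and let $\eta$ be the generic point of $Y\times\{0\}$. The restriction $g|_X$ differs from $\mu_\Phi(f)$ by an element of $\mathbb C(Y)$, so it also generates $\mathbb C(X)$. Thus $1,g,\dots,g^{n-1}$ generate the module $\mathcal A_\eta/\tau\mathcal A_\eta=\mathbb C(X)$, and by Nakayama's lemma they generate $\mathcal A_\eta$. As $\tau^jg^j=f^j\in\mathcal B$, we have $\tau^{n-1}\mathcal Q=0$ on an open neighborhood $U$ of $\eta$.

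Replace $T$ by the open neighborhood $p(\Phi^{-1}(U))$ of $0$. For $t\neq0$, the set $\Phi(\mathcal X_t)\cap U$ is nonempty and misses $\operatorname{Supp}\mathcal Q$, so Remark 2.2 (2) applies. $\square$

Next we show that $\mu_\Phi$ can be prescribed.

**Lemma 3.4.** *For every nonzero $\mu:\mathcal I\to\mathcal E$ there are a deformation $\Phi$ of $\varphi$ over a smooth irreducible algebraic curve $(T,0)$ and a parameter $\tau$ such that $\mu_\Phi=\mu$.*

*Proof.* Let $q:W\to\mathbb P^N$ be the total space of $\bigoplus_i\mathcal O_{\mathbb P^N}(k_i)$, and let $V=q^{-1}(Y)$. The inclusions $\mathcal O_Y(-k_i)\subset\pi_*\mathcal O_X$ give sections $z_i\in H^0(L^{k_i})$, which lift $\pi$ to a morphism $X\to V$. This is a closed immersion, because $1,z_1,\dots,z_{n-1}$ locally generate $\pi_*\mathcal O_X$. There are exact sequences
$$0\to\bigoplus_iL^{k_i}\to\mathcal N_{X/V}\to\mathcal N_\pi\to0,\tag{3.1}$$
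$$0\to\mathcal N_{X/V}\to\mathcal N_{X/W}\to\pi^*\mathcal N_{Y/\mathbb P^N}=\bigoplus_jL^{d_j}\to0.\tag{3.2}$$
The second is the sequence of normal bundles of $X\subset V\subset W$. To obtain the first, take the relative tangent sequence $0\to\bigoplus_i L^{k_i}\to T_V|_X\to\pi^*T_Y\to0$ and divide its last two terms by $T_X$. Here $T_X$ injects into $\pi^*T_Y$ since $\pi$ is generically étale.

By Remark 3.2 (2) and the hypothesis $H^1(\mathcal N_\pi)=0$, sequence (3.1) gives $H^1(\mathcal N_{X/V})=0$. Then (3.2) shows that $H^1(\mathcal N_{X/W})=0$ and that the map
$$H^0(\mathcal N_{X/W})\longrightarrow H^0(\pi^*\mathcal N_{Y/\mathbb P^N})=\operatorname{Hom}(\mathcal I,\pi_*\mathcal O_X),\qquad v\longmapsto\big(f\mapsto v(q^*f)\big),$$
is surjective. Choose $v$ mapping to $\mu$.

By Theorem 2.3, the Hilbert scheme $H$ of $W$ is smooth at $[X]$. So it contains a locally closed smooth irreducible curve $T$ through $0=[X]$ tangent to $v$. Choose $\tau$ with $d\tau(v)=1$. Let $\mathcal X\subset W\times T$ be the universal family and let $\Phi$ be induced by $q$. For $f\in\mathcal I$, Theorem 2.3 gives $(f/\tau)|_X=v(q^*f)=\mu(f)$. $\square$

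These two lemmas already smooth every embedded rope with conormal bundle $\mathcal E$. The next one transfers the conclusion to the semiuniversal deformation space.

**Lemma 3.5.** *The morphism $\varphi$ has an algebraic formally semiuniversal deformation. The base $(B,0)$ of any such deformation is smooth at $0$, and the deformation in Lemma 3.4 can be chosen to be its restriction to a curve $T\subset B$.*

*Proof.* Keep the notation of the previous proof. Composing the universal family with $q$ gives a deformation of $\varphi$ over a neighborhood of $[X]$ in $H$.

Let $\widetilde\varphi:\widetilde X\to\mathbb P^N_\Delta$ be any first order deformation of $\varphi$. Since $H^1(L^{k_i})=0$, each $z_i$ extends to a section of $\widetilde\varphi^*\mathcal O(k_i)$. These sections lift $\widetilde\varphi$ to a morphism $\widetilde X\to W\times\Delta$, which is a closed immersion because it is one modulo $\epsilon$. Hence $T_{[X]}H$ surjects onto the tangent space of the ring $R$ of Theorem 2.4.

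Choose a smooth locally closed subvariety $B\subset H$ through $0=[X]$ whose tangent space maps isomorphically onto that of $R$. Then $R\to\widehat{\mathcal O}_{B,0}$ is bijective on cotangent spaces and its target is a power series ring, so it is an isomorphism. This proves existence.

For any algebraic formally semiuniversal deformation, $\widehat{\mathcal O}_{B,0}\cong R$ is therefore regular. The first order part of the deformation in Lemma 3.4 is a nonzero tangent vector to $B$. Any smooth curve in $B$ tangent to it, with $\tau$ normalized as before, has $\mu_\Phi=\mu$. $\square$

We may thus take $B$ irreducible, and a *general element* is one lying over a suitable dense open subset of $B$. By Remark 2.2, a general element is an embedding, or is birational onto its image, as soon as one element is. We can now prove the two theorems.

**Theorem 3.6.** *Assume Set-up 3.1 and $d_r\geq k_{n-1}$. Then a general element of the algebraic formally semiuniversal deformation of $\varphi$ is a finite morphism, birational onto its image.*

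The hypotheses of [BGMR, Theorem 3.5] are $r\geq\lfloor n/2\rfloor$ and $d_{r-\lfloor n/2\rfloor+1}\geq k_{n-1}$. They imply $d_r\geq k_{n-1}$, so that theorem is a special case.

*Proof.* Fix a linear form $\ell$ that does not vanish identically on $Y$, and consider the complex vector space
$$S=\{s/\ell^{d_r}: s\in H^0(\mathcal E(d_r))\}\subset\mathbb C(X).$$
Since $\mathcal E(d_r)$ is globally generated, $S$ and $1$ span $\mathbb C(X)$ over $\mathbb C(Y)$. So each of the finitely many fields $K$ with $\mathbb C(Y)\subset K\subsetneq\mathbb C(X)$ meets $S$ in a proper subspace. Hence some $s/\ell^{d_r}\in S$ lies in none of them, and it generates $\mathbb C(X)$ over $\mathbb C(Y)$.

Let $\mu$ be the matrix whose last column is $s$ and whose other columns are zero, so that $\mu(f_r/\ell^{d_r})=s/\ell^{d_r}$. Lemma 3.5 gives a curve in $B$ with $\mu_\Phi=\mu$, and Lemma 3.3 (2) applies to it. $\square$

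**Theorem 3.7** ([BGMR, Theorem 3.7]). *Assume Set-up 3.1 and one of the following conditions:*

- (a) *$r\geq n-1$, and $d_{l_i}=k_i$ for $1\leq i\leq n-1$, for some indices $l_1<\dots<l_{n-1}$;*
- (b) *$r>\frac{N+n-2}{2}$ and $d_{2r+2-n-N}\geq k_{n-1}$.*

*Then the following hold.*

1. *There are embedded ropes on $Y$ with conormal bundle $\mathcal E$. If $\varphi$ is induced by a complete linear series, none of them is split.*
2. *For every such rope $\widetilde Y$ there is a flat family of morphisms $\Phi:\mathcal X\to\mathbb P^N_T$ over a smooth irreducible pointed algebraic curve $(T,0)$ such that:*
   - (I) *every $\mathcal X_t$ is smooth, irreducible and projective;*
   - (II) *$\mathcal X_0=X$ and $\Phi_0=\varphi$;*
   - (III) *$\Phi_t$ is a closed immersion for $t\neq0$, and $(\operatorname{Im}\Phi)_0=\widetilde Y$.*
3. *A general element of the algebraic formally semiuniversal deformation of $\varphi$ is an embedding.*

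*Proof.* (1) We need a surjection $\mathcal I/\mathcal I^2\to\mathcal E$. In case (a), project onto the summands numbered $l_1,\dots,l_{n-1}$.

In case (b), put $c=m+n-1$. Since $2r+2-n-N=r-c+1$, the hypothesis says that $r\geq c$ and that the last $c$ degrees $d_j$ are at least $k_{n-1}$. Let $M$ be the vector space of matrices $(a_{ij})$ as in Remark 3.2 (1) that vanish outside the last $c$ columns. In those columns $d_j-k_i\geq0$, so evaluation at any $y\in Y$ maps $M$ onto the space of $(n-1)\times c$ scalar matrices. The scalar matrices of rank less than $n-1$ have codimension $c-n+2=m+1$. Hence the pairs $(y,\mu)\in Y\times M$ with $\mu$ not surjective at $y$ form a closed set of dimension at most
$$m+\dim M-(m+1)<\dim M.$$
A general $\mu\in M$ is therefore surjective everywhere.

Suppose that a rope $\widetilde Y$ has a retraction $\rho$ onto $Y$. Then $h\mapsto h|_{\widetilde Y}-\rho^*(h|_Y)$ is a derivation $\mathcal O_{\mathbb P^N}\to\mathcal E$ which maps $\mathcal I$ onto $\mathcal E$. So $H^0(T_{\mathbb P^N}\otimes\mathcal E)\neq0$. The Euler sequence gives an exact sequence
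$$H^0(\mathcal E(1))^{\oplus(N+1)}\to H^0(T_{\mathbb P^N}\otimes\mathcal E)\to H^1(\mathcal E)=0,$$
so $H^0(\mathcal E(1))\neq0$. Since $H^0(L)=H^0(\mathcal O_Y(1))\oplus H^0(\mathcal E(1))$, the linear series inducing $\varphi$ is not complete.

(2) Write the ideal of $\widetilde Y$ as the kernel of a surjection $\mu:\mathcal I\to\mathcal E$. Lemma 3.4 gives a deformation $\Phi$ with $\mu_\Phi=\mu$. It satisfies (I) and (II) by construction, and (III) by Lemma 3.3 (1).

(3) By (1) a rope exists, and by Lemma 3.5 the curve in (2) can be taken inside $B$. So one element over $B$ is an embedding, and hence so is a general one. $\square$

## 4. Simple cyclic covers and final remarks

**Example 4.1.** For simple cyclic covers, the family of Lemma 3.4 can be given by equations, in the manner of [Mo] and [CL]. Let $X$ be the smooth cover of $Y$ defined by $z^n=h$, where $h$ is a form of degree $nk$. Then $k_i=ik$. Given $\mu=(a_{ij})$, lift its entries to forms on $\mathbb P^N$. In the product of the total space of $\mathcal O_{\mathbb P^N}(k)$ with $\mathbb A^1$, define $\mathcal X$ by
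$$z^n=h,\qquad f_j=\tau\sum_{i=1}^{n-1}a_{ij}z^i\quad(1\leq j\leq r).$$
The first equation makes $\mathcal X$ finite over $\mathbb P^N\times\mathbb A^1$. At $\tau=0$ these $r+1$ equations cut out $X$, which is smooth of codimension $r+1$. By the Jacobian criterion and properness, $\mathcal X$ is smooth over a neighborhood of $0$. The equations show directly that $\mu_\Phi=\mu$. For these covers, therefore, Theorem 3.7 (2) follows from Lemma 3.3 alone, with no deformation theory.

**Remark 4.2.** The proof of Lemma 3.3 does not use the equations of $Y$, the splitting of $\mathcal E$, or any vanishing of cohomology. It therefore proves the embedding criterion [GGP1, Proposition 1.4] for a finite cover, with smooth irreducible source, of any smooth projective subvariety of $\mathbb P^N$.
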